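# Sorted Quantifiers and the Containment of Positive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Containment between positive first-order queries is undecidable. Chen showed that, when universal and existential variables range over different sorts, it becomes decidable in two cases: the left query has no disjunction, or the right query has prefix $\forall^*\exists^*$. We settle the general case.

Firstly, we prove that containment between arbitrary positive quantifier-sorted queries is decidable, coincides with containment over finite structures, and is Tower-complete. Allowing equality on the left, or negation on the right, makes it undecidable.

Secondly, we return to ordinary one-sorted queries. We show that containment is decidable whenever no column of a non-unary relation holds both a universal variable on the left and an existential variable on the right. We then classify the containment problem according to the quantifiers permitted in each column. There are exactly two maximal decidable cases: the one just described, and one that falls within the known separated fragment.

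## 1. Introduction

The *containment problem* asks, of two queries $\varphi$ and $\psi$, whether every answer to $\varphi$ is an answer to $\psi$. In logical terms it asks whether $\varphi\models\psi$, or whether $\varphi\models_{\mathrm{fin}}\psi$ if only finite structures are admitted. The problem is NP-complete for conjunctive queries [4], and it remains decidable when disjunction is added [11]. It also remains decidable when universal quantification is added instead [6], and is then again NP-complete [3]. Adding both gives the *positive* queries, for which it is undecidable [6, Theorem 4.12].

In many queries the two quantifiers play different roles. One asks, say, whether for every part there is a supplier who sells it and who, for every other part, either stocks it or has it on order. Here parts are always quantified universally and suppliers existentially. Chen [5] isolated this situation as *quantifier-sorted* logic, in which $\forall$ ranges over one sort and $\exists$ over another. He proved two results on containment between positive sentences of this logic. The problem is in NP if the left sentence has no disjunction, and it is in $\mathrm{coNEXP}^{\mathrm{NP}}$ if the right sentence has prefix $\forall^*\exists^*$.

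These results leave open the case of two arbitrary positive sentences, and we know of no later work that decides it. The difficulty is that the sorts feed one another. In a model of $\varphi\wedge\neg\psi$, the witnesses for $\varphi$ demand new witnesses for $\neg\psi$, and conversely. Since $\varphi$ has disjunctions, there is also no single canonical model to examine.

Our main result is that the problem is decidable without restriction. We turn any countermodel into a finite one, whose size is a tower of exponentials of height $\mathrm{rank}(\psi)+O(1)$. The construction removes one quantifier of $\varphi$ at a time. It combines finitely many simpler models by a disjoint union on one sort and a direct product on the other. A tower is unavoidable, as the problem is Tower-complete.

The sorts turn out to be inessential. Call a column (argument position) of a relation *contested* if it holds a universal variable somewhere in $\varphi$ and an existential variable somewhere in $\psi$. We show that containment of one-sorted positive queries is decidable as soon as no non-unary relation has a contested column. Unary atoms may even be negated, so quantifiers may be relativised to unary predicates. Finally, we determine for every way of prescribing quantifiers to columns whether containment is decidable.

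Section 2 fixes notation. Section 3 treats quantifier-sorted queries, and Section 4 treats one-sorted queries and gives the classification. Section 5 lists some remaining questions.

**Related work.** Our decidability result covers both of Chen's cases, though his complexity bounds for them are much lower. It is incomparable with the results of [3, 6], which allow contested columns but no disjunction on the left. Sorted quantifiers also occur in the block-sorted queries of [7]. The separated fragment, which supplies the second half of our classification, is due to Sturm, Voigt and Weidenbach [13].

Several ingredients of the proofs are borrowed.

- A product with one factor for each placement of some distinguished elements, on which strategies are played coordinatewise, is the *Superprodukt* of Chen, Madelaine and Martin [6].
- Pairing a union on one sort with a product on the other is the coproduct of Dialectica categories [1, 8]. Our analysis of it is in the style of Feferman and Vaught [9].
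- Keeping spare coordinates for future witnesses recalls the classical finite models for the Gödel class (see [2]).
- In the lower bounds we simulate negation by pairs of relations, as in the undecidability proof in [6], which is credited there to Durand. We also compare nested sets by short formulas, a standard device (see [10, 14]).

## 2. Preliminaries

Signatures are finite and relational, domains are non-empty, and there is no equality unless we say so. A formula is *positive* if it is built from atoms, $\top$ and $\bot$ using $\wedge,\vee,\forall,\exists$. It is *almost positive* if negated unary atoms are also allowed. We tacitly rename variables so that none is quantified twice or is both free and bound. Each bound variable is then either *universal* or *existential*. The *rank* of a formula is its quantifier depth.

A *countermodel* for a pair $\varphi(\mathbf z),\psi(\mathbf z)$ is a structure $\mathcal B$ with a tuple $\mathbf b$ such that $\mathcal B\models\varphi(\mathbf b)\wedge\neg\psi(\mathbf b)$. Thus $\varphi\models\psi$ means that there is no countermodel, and $\varphi\models_{\mathrm{fin}}\psi$ that there is no finite one. The *size* of a structure is its number of elements. In the usual evaluation game, Existential (she) moves at $\exists$ and $\vee$, and Universal (he) at $\forall$ and $\wedge$.

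A *two-sorted* structure $\mathcal A$ has a domain $U_{\mathcal A}$ of sort $\mathsf u$ and a domain $E_{\mathcal A}$ of sort $\mathsf e$. Every column of every relation has one of the two sorts. A formula is *sorted* if it is in negation normal form, its universal variables have sort $\mathsf u$, and its existential variables have sort $\mathsf e$. Free variables may have either sort. A *QS formula* is a positive sorted formula; these are the positive quantifier-sorted formulas of [5]. Every QS formula has an equivalent prenex QS formula, computable in polynomial time.

Let $\exp_0(m)=m$ and $\exp_{n+1}(m)=2^{\exp_n(m)}$. The class Tower consists of the problems decidable in time $\exp_{f(\ell)}(1)$, on inputs of length $\ell$, for some elementary $f$. Hardness is under elementary reductions [12].

## 3. The Quantifier-Sorted Containment Problem

All structures in this section are two-sorted. Let $\mathbf a$ in $\mathcal A$ and $\mathbf b$ in $\mathcal B$ be tuples of the same length and sorts. Write $(\mathcal A,\mathbf a)\preceq_0(\mathcal B,\mathbf b)$ if every atom true of $\mathbf a$ is true of $\mathbf b$. Write $(\mathcal A,\mathbf a)\preceq_{n+1}(\mathcal B,\mathbf b)$ if $\preceq_0$ holds and, in addition:

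- *(forth)* for every $a\in E_{\mathcal A}$ there is $b\in E_{\mathcal B}$ with $(\mathcal A,\mathbf aa)\preceq_n(\mathcal B,\mathbf bb)$;
- *(back)* for every $b\in U_{\mathcal B}$ there is $a\in U_{\mathcal A}$ with $(\mathcal A,\mathbf aa)\preceq_n(\mathcal B,\mathbf bb)$.

The *$0$-type* of a tuple $\mathbf b$ in $\mathcal B$ records its length, its sorts and the atoms true of it. Its *$(n+1)$-type* records its $0$-type and the set of $n$-types of all its extensions by one element. We write $\mathbf b\equiv_n\mathbf b'$ if the $n$-types agree.

**Lemma 3.1.**

1. If $(\mathcal A,\mathbf a)\preceq_n(\mathcal B,\mathbf b)$, then every QS formula of rank at most $n$ that is true of $\mathbf a$ is true of $\mathbf b$.
2. The relation $\preceq_n$ is transitive, and $\preceq_{n+1}$ implies $\preceq_n$.
3. Both $\preceq_n$ and $\equiv_n$ are preserved when entries are deleted, repeated or permuted in the same way in the two tuples.
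4. If $\mathbf b\equiv_n\mathbf b'$ in $\mathcal B$, then $(\mathcal B,\mathbf b)\preceq_n(\mathcal B,\mathbf b')$.

*Proof.* Part 1 is by induction on the formula, using *forth* at $\exists$ and *back* at $\forall$. The other parts are immediate inductions on $n$. ∎

We use parts 2–4 freely below.

### 3.1. Characterisation

**Theorem 3.2.** There is a polynomial $P$ with the following property. Let $\varphi,\psi$ be QS formulas of total length $\ell$, and let $n=\max(1,\mathrm{rank}(\psi))$. The following are equivalent.

I. $\varphi\models\psi$.

II. $\varphi\models_{\mathrm{fin}}\psi$.

III. There is no countermodel of size at most $\exp_{n+3}(P(\ell))$.

The finite countermodel cannot in general be a substructure of a given one (see Example 3.4), so we assemble it from pieces.

Let $I$ be a finite non-empty set. For $i\in I$ let $\mathcal A_i$ be a structure with domains $U_i$ and $E_i$, a tuple $\mathbf a_i$, and a *marked* element $d_i\in U_i$. The tuples $\mathbf a_i$ all have the same length and sorts, and $\mathbf a_i[p]$ denotes the entry at position $p$. We assume that

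$$\text{for each position } p \text{ of sort } \mathsf u \text{ there is } i \text{ with } \mathbf a_i[p]=d_i. \tag{1}$$

The *marked sum* $(\mathcal A,\mathbf a)$ is defined as follows.

- $U_{\mathcal A}$ consists of those $f\in\prod_i U_i$ with $f(i)=d_i$ for at least one $i$.
- $E_{\mathcal A}$ is the disjoint union of the $E_i$, together with a new element $o_p$ for each position $p$ of sort $\mathsf e$.
- If $p$ has sort $\mathsf e$, then $\mathbf a[p]=o_p$. If $p$ has sort $\mathsf u$, then $\mathbf a[p]=(\mathbf a_i[p])_{i\in I}$, which lies in $U_{\mathcal A}$ by (1).

For each $i$ define a partial map $\pi_i$ from $\mathcal A$ to $\mathcal A_i$. It sends $f\in U_{\mathcal A}$ to $f(i)$, fixes $E_i$, sends $o_p$ to $\mathbf a_i[p]$, and is undefined elsewhere. In particular $\pi_i(\mathbf a)=\mathbf a_i$. A tuple belongs to $R^{\mathcal A}$ if, for some $i$, the map $\pi_i$ is defined on all its entries and sends it into $R^{\mathcal A_i}$.

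**Lemma 3.3.** Let $\theta(\mathbf z,x)$ be a QS formula with $x$ of sort $\mathsf u$. If $\mathcal A_i\models\theta(\mathbf a_i,d_i)$ for all $i$, then $\mathcal A\models\forall x\,\theta(\mathbf a,x)$.

*Proof.* Let $\eta$ be a QS formula and $\mathbf s$ a tuple from the domain of $\pi_i$. We claim that $\mathcal A_i\models\eta(\pi_i\mathbf s)$ implies $\mathcal A\models\eta(\mathbf s)$. This holds for atoms by definition, and passes through $\wedge$ and $\vee$. It passes through $\forall$ because $\pi_i$ is defined on all of $U_{\mathcal A}$, and through $\exists$ because $\pi_i$ fixes $E_i$.

Now, given $f\in U_{\mathcal A}$, choose $i$ with $f(i)=d_i$ and apply the claim to $\theta$ and $\mathbf af$. ∎

**Example 3.4.** Let $\varphi=\forall x\exists y\,R(x,y)$ and $\psi=\exists y\forall x\,R(x,y)$. Taking both domains to be $\mathbb N$ and $R$ to be $\le$ gives a countermodel, but no finite induced substructure of it is a countermodel.

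For $i=1,2$ let $U_i=\{0,1\}$, $E_i=\{i\}$, $R^{\mathcal A_i}=\{(0,i)\}$ and $d_i=0$. Each $\mathcal A_i$ satisfies $\exists y\,R(x,y)$ only at its marked element. The marked sum has $U_{\mathcal A}=\{00,01,10\}$, and $R(f,i)$ holds exactly when $f(i)=0$. It satisfies $\varphi$ and not $\psi$.

**Proposition 3.5.** Let $\theta$ be a prenex QS formula, let $n\ge1$, and let $\mathcal B\models\theta(\mathbf b)$. Then there is a finite $(\mathcal A,\mathbf a)$ such that
$$\mathcal A\models\theta(\mathbf a)\qquad\text{and}\qquad(\mathcal A,\mathbf a)\preceq_n(\mathcal B,\mathbf b).$$
If $\ell$ bounds $n$ and the lengths of $\mathbf b$, of $\theta$ and of the signature, then $\mathcal A$ can be taken of size $\exp_{n+3}(\ell^{O(1)})$.

*Proof.* We fix $\mathcal B$ and $n$, and use induction on the number of quantifiers of $\theta$, for all tuples $\mathbf b$ at once. Recall that tuples of bounded length have only finitely many $n$-types.

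*No quantifiers.* Let $E_0\subseteq E_{\mathcal B}$ consist of the entries of $\mathbf b$ of sort $\mathsf e$ and one arbitrary element. For each tuple $\mathbf c$ of length less than $n$, choose a set $W(\mathbf c)\subseteq U_{\mathcal B}$ containing one representative $c$ for each $n$-type of a tuple $\mathbf b\mathbf cc$ with $c\in U_{\mathcal B}$.

Call $(c_1,\dots,c_j)$, with $j\le n$, *admissible* if $c_{h+1}\in E_0\cup W(c_1,\dots,c_h)$ for all $h<j$. Let $\mathcal A$ be the substructure induced by $E_0$, the entries of $\mathbf b$, and the entries of the admissible tuples. It is finite and satisfies $\theta(\mathbf b)$.

We show, by downward induction on $j$, that $(\mathcal A,\mathbf{bc})\preceq_{n-j}(\mathcal B,\mathbf{bc})$ for every admissible $\mathbf c$ of length $j$. Atoms agree. For *forth*, answer an element of $E_0$ by itself. For *back*, answer $c\in U_{\mathcal B}$ by its representative $c'\in W(\mathbf c)$. Then
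$$(\mathcal A,\mathbf{bc}c')\preceq_{n-j-1}(\mathcal B,\mathbf{bc}c')\preceq_{n-j-1}(\mathcal B,\mathbf{bc}c).$$
The case $j=0$ is what we need.

*Existential quantifier.* If $\theta=\exists y\,\theta'$, choose a witness $b$ and apply the inductive hypothesis to $\theta'$ and $\mathbf bb$. Then delete the last entry of both tuples.

*Universal quantifier.* Let $\theta=\forall x\,\theta'(\mathbf z,x)$. Let $C$ contain one representative $\mathbf c$ for each $n$-type of a tuple $\mathbf{bc}$, where $\mathbf c$ ranges over the tuples from $U_{\mathcal B}$ of length at most $n$, including the empty tuple. Let $I$ be the set of triples $(\mathbf c,p,h)$ such that $\mathbf c\in C$, the position $p$ of $\mathbf{bc}$ has sort $\mathsf u$, and $1\le h\le n$.

For $i=(\mathbf c,p,h)$ write $\mathbf c_i=\mathbf c$. We have $\mathcal B\models\theta'(\mathbf b,(\mathbf{bc}_i)[p])$. View this as a formula about the tuple $\mathbf{bc}_i$. The inductive hypothesis gives a finite $\mathcal A_i$ and tuples $\mathbf a_i,\mathbf w_i$ such that, with $d_i=(\mathbf a_i\mathbf w_i)[p]$,
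$$\mathcal A_i\models\theta'(\mathbf a_i,d_i)\qquad\text{and}\qquad(\mathcal A_i,\mathbf a_i\mathbf w_i)\preceq_n(\mathcal B,\mathbf b\mathbf c_i).\tag{2}$$
The indices with $\mathbf c$ empty guarantee (1). Let $(\mathcal A,\mathbf a)$ be the marked sum of the $(\mathcal A_i,\mathbf a_i,d_i)$. By Lemma 3.3, $\mathcal A\models\theta(\mathbf a)$. It remains to prove that $(\mathcal A,\mathbf a)\preceq_n(\mathcal B,\mathbf b)$.

A *state of length $r\le n$* is a pair $(\mathbf s,\mathbf t)$ extending $(\mathbf a,\mathbf b)$ by $r$ further pairs of elements of matching sorts. We require that $\mathbf t$ has $\mathbf b[p]$ wherever $\mathbf s$ has $o_p$. We use the following notation.

- $\mathbf f$ and $\mathbf v$ list the further entries of sort $\mathsf u$ in $\mathbf s$ and $\mathbf t$, respectively.
- $\mathbf s|i$ is the subtuple of $\mathbf s$ on which $\pi_i$ is defined, and $\mathbf t|i$ is the corresponding subtuple of $\mathbf t$.
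- The index $i$ is *fresh* if no entry of $\mathbf s$ lies in $E_i$.
- The index $i$ is *aligned* if it is fresh and $\mathbf c_i$ has an initial segment $\mathbf c$ with $\mathbf{bc}\equiv_n\mathbf{bv}$.

The state is *good* if, for every $i\in I$,

(a) $(\mathcal A_i,\pi_i(\mathbf s|i))\preceq_{n-r}(\mathcal B,\mathbf t|i)$, and

(b) if $i$ is aligned, then $\pi_i(\mathbf f)$ is an initial segment of $\mathbf w_i$.

The state $(\mathbf a,\mathbf b)$ is good by (2). In a good state, every atom true of $\mathbf s$ is true of $\mathbf t$. Indeed, such an atom is witnessed in some $\mathcal A_i$, so it involves only entries of $\mathbf s|i$, and (a) applies. It therefore suffices to show that, in a good state with $r<n$, each *forth* or *back* challenge has an answer leading to a good state. Downward induction on $r$ then gives $(\mathcal A,\mathbf s)\preceq_{n-r}(\mathcal B,\mathbf t)$ for all good states.

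Consider a *forth* challenge $s\in E_{\mathcal A}$. If $s=o_p$, answer $\mathbf b[p]$; this only repeats an entry in (a). If $s\in E_i$, take the answer provided by (a) for $i$; the tuples $\mathbf s|i'$ with $i'\ne i$ do not change. In both cases $\mathbf f$ and $\mathbf v$ are unchanged and no index becomes aligned, so (b) persists.

Consider a *back* challenge $t\in U_{\mathcal B}$. We define the answer $f$ one coordinate at a time. Call $i$ *ready* if it is fresh and $\mathbf c_i$ has an initial segment $\mathbf c$ with $\mathbf{bc}\equiv_n\mathbf{bv}t$. The ready indices are exactly those that will be aligned in the new state.

- If $i$ is not ready, let $f(i)$ be the answer to $t$ provided by (a).
- If $i$ is ready, then it is already aligned, so $\pi_i(\mathbf f)$ is an initial segment of $\mathbf w_i$. Let $f(i)$ be the next entry of $\mathbf w_i$. This maintains (b). By (2),
$$(\mathcal A_i,\mathbf a_i\,\pi_i(\mathbf f)\,f(i))\preceq_n(\mathcal B,\mathbf{bc})\preceq_n(\mathcal B,\mathbf{bv}t).$$
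As $i$ is fresh, the tuples in the new instance of (a) arise from the two outer tuples by repeating entries. So (a) holds.

We must check that $f\in U_{\mathcal A}$. The tuple $\mathbf vt$ has length at most $n$, so there is $\mathbf c\in C$ with $\mathbf{bc}\equiv_n\mathbf{bv}t$. Let $p$ be the last position of $\mathbf{bc}$. At most $r<n$ indices are not fresh, so one of the $n$ indices $i=(\mathbf c,p,h)$ is fresh. This index is ready, and $f(i)$ is the last entry of $\mathbf w_i$, which is $d_i$. The induction is complete.

*Size.* Let the original $\theta$ have $k$ quantifiers, and put $q=|\mathbf b|+(k+2)n$ for the original $\mathbf b$. Every tuple whose $n$-type was used above has length at most $q-n$.

Put $T_0=2^{q+1+\ell q^\ell}$ and $T_{r+1}=T_0\,2^{T_r}$. Then $T_r$ bounds the number of $r$-types of tuples of length at most $q-r$. Since $4T_{r+1}\le2^{4T_r}$, the number $T=T_n$ is at most $\exp_{n+2}(\ell^{O(1)})$.

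The quantifier-free case gives size at most $N_0=q+n(q+T)^n$, and an existential step does not change the size. A universal step has $|I|\le J:=nqT$. It turns a bound $N\ge2$ into $N^J+JN+q\le N^{2J}$. The final size is therefore at most $N_0^{(2J)^k}$, which is $\exp_{n+3}(\ell^{O(1)})$. ∎

*Proof (of Theorem 3.2).* The implications I ⇒ II ⇒ III are trivial. Suppose that I fails, with countermodel $(\mathcal B,\mathbf b)$. Apply Proposition 3.5 to a prenex form of $\varphi$. The resulting $(\mathcal A,\mathbf a)$ satisfies $\varphi$. It does not satisfy $\psi$, since otherwise $\mathcal B\models\psi(\mathbf b)$ by Lemma 3.1(1). So III fails. ∎

**Remark.** Over a given signature, the bound in Proposition 3.5 depends on $\psi$ only through its rank. Thus QS sentences have the selfish models property of [5], with the rank of $\psi$ as advice.

### 3.2. Complexity

For the lower bound it is convenient to have some negation available. Call a formula *co-sorted* if it is the negation normal form of the negation of a sorted formula. Such a formula uses $\exists$ on sort $\mathsf u$ and $\forall$ on sort $\mathsf e$. In this subsection $x,x'$ have sort $\mathsf u$ and $y,y'$ have sort $\mathsf e$. Every relation of a two-sorted structure is binary, of the form $R(x,y)$.

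**Lemma 3.6.** From a sorted sentence $\alpha$ and a co-sorted sentence $\beta$ one can compute, in polynomial time, QS sentences $\varphi,\psi$ such that $\alpha\wedge\beta$ is satisfiable if and only if $\varphi\not\models\psi$. The same holds if $\alpha$ and $\varphi$ may contain unnegated equalities $x=x'$.

*Proof.* Replace each $R$ by two symbols $R^+$ and $R^-$, and put
$$\mathrm{Tot}(y)=\forall x\bigwedge_R\big(R^+(x,y)\vee R^-(x,y)\big),\qquad \mathrm{Con}(x)=\forall y\bigwedge_R\big(\neg R^+(x,y)\vee\neg R^-(x,y)\big).$$
Obtain $\varphi$ from $\alpha\wedge\exists y\top$ by replacing the literals $R$ and $\neg R$ by $R^+$ and $R^-$, and each $\exists y\,\eta$ by $\exists y(\mathrm{Tot}(y)\wedge\eta)$. Obtain $\chi$ from $\beta\wedge\exists x\top$ by replacing the literals $R$ and $\neg R$ by $\neg R^-$ and $\neg R^+$, and each $\exists x\,\eta$ by $\exists x(\mathrm{Con}(x)\wedge\eta)$. Let $\psi$ be the negation normal form of $\neg\chi$. Both $\varphi$ and $\psi$ are positive and sorted.

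A model of $\alpha\wedge\beta$ gives a model of $\varphi\wedge\chi$, with $R^+=R$ and $R^-$ its complement.

Conversely, take a model of $\varphi\wedge\chi$. Keep only the elements of sort $\mathsf u$ satisfying $\mathrm{Con}$ and those of sort $\mathsf e$ satisfying $\mathrm{Tot}$. Both sets are non-empty, and on their product $R^+$ and $R^-$ are complementary. Put $R=R^+$. Universal quantifiers survive the restriction, and the witnesses for the existential quantifiers of $\alpha$ and $\beta$ have been kept. So $\alpha\wedge\beta$ holds. ∎

Let $\Theta$ be a one-sorted sentence in negation normal form whose relation symbols $G$ are all binary. Suppose that we have a sorted formula $\mathrm{Top}(y)$ and a co-sorted formula $\mathrm{Eq}(x,y)$ such that, for every $G$, the following is valid:
$$\mathrm{Top}(y)\wedge\mathrm{Top}(y')\wedge\mathrm{Eq}(x,y)\wedge\mathrm{Eq}(x',y)\ \to\ \big(G(x,y')\leftrightarrow G(x',y')\big).\tag{3}$$
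With a further symbol $M$, put $\alpha=\forall x\exists y\,(M(x,y)\wedge\mathrm{Top}(y))$. Obtain a co-sorted $\beta$ from $\Theta$ by giving its variables sort $\mathsf e$ and replacing

- each $\exists y\,\eta$ by $\exists x\forall y\,(\neg M(x,y)\vee\eta)$;
- each literal $G(y,y')$ by $\exists x\,(\mathrm{Eq}(x,y)\wedge G(x,y'))$;
- each literal $\neg G(y,y')$ by $\exists x\,(\mathrm{Eq}(x,y)\wedge\neg G(x,y'))$.

**Lemma 3.7.** If $\alpha\wedge\beta$ is satisfiable, then so is $\Theta$. Conversely, suppose that both domains of a structure are copies of a set $D$, that $M$ and $\mathrm{Eq}$ define the identity, that $\mathrm{Top}$ holds everywhere, and that the relations $G$ make $D$ a model of $\Theta$. Then the structure satisfies $\alpha\wedge\beta$.

*Proof.* The converse is immediate. For the first part, let $Y$ be the set defined by $\mathrm{Top}$ in a model of $\alpha\wedge\beta$. It is non-empty by $\alpha$. On $Y$ interpret $G(y,y')$ by $\exists x(\mathrm{Eq}(x,y)\wedge G(x,y'))$.

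By induction, a subformula of $\Theta$ holds at a tuple from $Y$ whenever its translation does. For negative literals this is (3). For $\exists$ it holds because, by $\alpha$, every $x$ is $M$-related to an element of $Y$. The other cases are clear. ∎

**Theorem 3.8.** Containment of QS formulas is Tower-complete. It is Tower-hard already for sentences over binary relations.

*Proof.* For membership, test every structure within the bound of Theorem 3.2.

For hardness, introduce symbols $A_i,B_i$ for $i<n$. Let $\mathrm{Eq}_0=\mathrm{Ext}_0=\top$ and $\mathrm{Dif}_0=\bot$, and define
$$\begin{aligned}
\mathrm{Eq}_{i+1}(x,y)&=\forall y'\exists x'\,\big(\mathrm{Eq}_i(x',y')\wedge(A_i(x',y)\leftrightarrow B_i(x,y'))\big),\\
\mathrm{Dif}_{i+1}(x,x')&=\exists y\,\big(\mathrm{Ext}_i(y)\wedge(B_i(x,y)\leftrightarrow\neg B_i(x',y))\big),\\
\mathrm{Ext}_{i+1}(y)&=\forall x\forall x'\,\big(\mathrm{Dif}_i(x,x')\vee(A_i(x,y)\leftrightarrow A_i(x',y))\big).
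\end{aligned}$$
The biconditionals join only literals, so they can be expanded at constant cost. Each formula has $O(i)$ symbols. The formulas $\mathrm{Eq}_i$ are co-sorted and the others are sorted.

We claim that the following is valid:
$$\mathrm{Ext}_i(y)\wedge\mathrm{Eq}_i(x,y)\wedge\mathrm{Eq}_i(x',y)\ \to\ \neg\mathrm{Dif}_i(x,x').\tag{4}$$
This is trivial for $i=0$. Assume the premises for $i+1$, and let $y'$ satisfy $\mathrm{Ext}_i$. There are $x_1,x_2$ with $\mathrm{Eq}_i(x_1,y')$ and $\mathrm{Eq}_i(x_2,y')$ such that
$$A_i(x_1,y)\leftrightarrow B_i(x,y'),\qquad A_i(x_2,y)\leftrightarrow B_i(x',y').$$
By induction $\mathrm{Dif}_i(x_1,x_2)$ fails, so $\mathrm{Ext}_{i+1}(y)$ gives $A_i(x_1,y)\leftrightarrow A_i(x_2,y)$. Hence $B_i(x,y')\leftrightarrow B_i(x',y')$. This proves (4).

It follows that (3) holds for $\mathrm{Eq}=\mathrm{Eq}_n$ and
$$\mathrm{Top}(y)=\mathrm{Ext}_n(y)\wedge\forall x\forall x'\Big(\mathrm{Dif}_n(x,x')\vee\bigwedge_G\big(G(x,y)\leftrightarrow G(x',y)\big)\Big).$$

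Next let $D_0=\{\emptyset\}$ and let $D_{i+1}$ be the power set of $D_i$, so that $|D_n|=\exp_n(1)$. Choose surjections $\rho_i:D_n\to D_i$, with $\rho_n$ the identity. Take both domains to be $D_n$ and put
$$A_i(x,y)\iff\rho_i(x)\in\rho_{i+1}(y),\qquad B_i(x,y)\iff\rho_i(y)\in\rho_{i+1}(x).$$
By induction on $i$, the formula $\mathrm{Eq}_i(x,y)$ says $\rho_i(x)=\rho_i(y)$, the formula $\mathrm{Dif}_i(x,x')$ says $\rho_i(x)\ne\rho_i(x')$, and $\mathrm{Ext}_i$ holds everywhere. So $\mathrm{Eq}_n$ is the identity, and $\mathrm{Top}$ holds everywhere whatever the relations $G$ are.

As $\Theta$ has no equality, any model of $\Theta$ of size at most $\exp_n(1)$ pulls back along a surjection to a model on $D_n$. Lemmas 3.6 and 3.7 now give QS sentences $\varphi,\psi$, of length polynomial in $n+|\Theta|$, such that

- if $\Theta$ has a model of size at most $\exp_n(1)$, then $\varphi\not\models\psi$;
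- if $\Theta$ is unsatisfiable, then $\varphi\models\psi$.

Finally, let a deterministic machine decide a problem in Tower. The usual encoding of computations (see [2, Chapter 2]) uses a successor relation and binary relations between times and tape cells, and forbids the rejecting state. From an input $w$ it produces an equality-free sentence $\Theta_w$. This sentence is unsatisfiable if $w$ is rejected, and has a model of size polynomial in $t+|w|$ if $w$ is accepted in $t$ steps. A unary atom $Z(y)$ may be written $Z(y,y)$, so all its relations may be taken binary.

A value of $n$ elementary in $|w|$ makes $\exp_n(1)$ exceed that size. Then $w$ is accepted if and only if $\varphi\not\models\psi$. Since Tower is closed under complement, the theorem follows. ∎

### 3.3. Limits of the method

The marked sum respects neither equality on sort $\mathsf u$ nor negated atoms. No other construction could do better.

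**Proposition 3.9.** Containment of QS sentences becomes undecidable under either of the following extensions.

1. The left sentence may contain equalities between variables of sort $\mathsf u$.
2. The right sentence may contain negated atoms.

*Proof.* We reduce from satisfiability of equality-free sentences $\Theta$ over binary relations, which is undecidable [2].

For part 1, take $\mathrm{Eq}=M$ and
$$\mathrm{Top}(y)=\forall x\forall x'(\neg M(x,y)\vee\neg M(x',y)\vee x=x').$$
Then (3) is valid, and $\mathrm{Top}$ holds everywhere when $M$ is the identity. By Lemmas 3.6 and 3.7, $\Theta$ is satisfiable exactly when the resulting containment fails.

For part 2, give the variables and columns of $\Theta$ sort $\mathsf e$. Obtain $\beta$ by replacing each $\exists y\,\eta$ by $\exists x\forall y(\neg M(x,y)\vee\eta)$, leaving the literals alone. In the presence of $\varphi=\forall x\exists y\,M(x,y)$, the sentence $\beta$ implies $\Theta$. Conversely, a model of $\Theta$ gives a model of $\varphi\wedge\beta$ with $M$ the identity. So $\Theta$ is satisfiable if and only if $\varphi\not\models\neg\beta$. ∎

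## 4. The One-Sorted Containment Problem

From now on the queries $\varphi,\psi$ are one-sorted. Call a column a *$\mathsf u$-column* if no atom of $\psi$ has an existential variable in it. Call it an *$\mathsf e$-column* if no atom of $\varphi$ has a universal variable in it. A column may be both, and it is contested exactly when it is neither.

For positive $\varphi,\psi$ we define the *pruned* pair $\varphi',\psi'$. In $\varphi$, replace by $\top$ each atom with an existential variable in a $\mathsf u$-column. In $\psi$, replace by $\bot$ each atom with a universal variable in an $\mathsf e$-column.

**Lemma 4.1.** Every countermodel for $\varphi,\psi$ is one for $\varphi',\psi'$. From a countermodel $\mathcal A$ for $\varphi',\psi'$ we obtain one for $\varphi,\psi$ with domain $A\times\{0,+,-\}$.

*Proof.* The first claim holds because $\varphi\models\varphi'$ and $\psi'\models\psi$.

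For the second, put a tuple into $R$ if either

- it has an entry of sign $+$ in a $\mathsf u$-column, or
- it has no entry of sign $-$ in an $\mathsf e$-column and its projection lies in $R^{\mathcal A}$.

Give the values of the free variables sign $0$.

In the game for $\varphi$, Existential follows her winning strategy for $\varphi'$ on the projections, and gives her elements sign $+$. A pruned atom is then true by the first clause. Any other atom that is reached has a true projection. Its $\mathsf e$-columns hold only existential or free variables, so it is true by the second clause.

In the game for $\psi$, Universal follows his winning strategy for $\psi'$, and gives his elements sign $-$. The $\mathsf u$-columns hold only universal or free variables, so the first clause never applies. The second fails too, since the atom reached either was pruned or has a false projection. ∎

### 4.1. Uncontested columns

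**Theorem 4.2.** Let $\varphi,\psi$ be almost positive formulas of total length $\ell$, such that no relation of arity at least $2$ has a contested column. Let $n=\max(1,\mathrm{rank}(\psi))$. If there is a countermodel, then there is one of size $\exp_{n+4}(\ell^{O(1)})$. For such pairs, containment coincides with finite containment and is Tower-complete.

*Proof.* Let $(\mathcal B,\mathbf b)$ be a countermodel.

*Removing unary atoms.* The *colour* of an element is the set of unary relations containing it. Let $\Gamma$ be the set of colours that occur in $\mathcal B$. For each non-unary $R$ and each tuple $\mathbf t$ of colours of the right length, introduce a symbol $R_{\mathbf t}$.

Given a formula $\theta$ and a colouring $\gamma$ of its free variables, define $\theta^\gamma$ recursively. A unary literal becomes its truth value under $\gamma$. A non-unary atom $R(\mathbf z)$ becomes $R_{\gamma(\mathbf z)}(\mathbf z)$. The translation commutes with $\wedge$ and $\vee$, and
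$$(\forall z\,\eta)^\gamma=\bigwedge_{t\in\Gamma}\forall z\,\eta^{\gamma,z\mapsto t},\qquad(\exists z\,\eta)^\gamma=\bigvee_{t\in\Gamma}\exists z\,\eta^{\gamma,z\mapsto t}.$$
Let $\varphi^\circ,\psi^\circ$ be the translations under the colouring given by $\mathbf b$. They are positive, have no contested column, have length $2^{\ell^{O(1)}}$, and have the same ranks as before.

This pair has a countermodel. For $t\in\Gamma$, choose a retraction $g_t$ of $B$ onto its elements of colour $t$. Let $R_{\mathbf t}(c_1,\dots,c_k)$ mean $R(g_{t_1}c_1,\dots,g_{t_k}c_k)$. By induction, $\theta^\gamma$ holds at a tuple if and only if $\theta$ holds in $\mathcal B$ at its retraction to the colours $\gamma$. So $\mathbf b$ still gives a countermodel.

Conversely, a countermodel $\mathcal A$ for $\varphi^\circ,\psi^\circ$ gives one for $\varphi,\psi$ on $\Gamma\times A$. Give $(t,a)$ colour $t$, and let $R((t_1,a_1),\dots,(t_k,a_k))$ mean $R_{\mathbf t}(a_1,\dots,a_k)$. By induction, $\theta$ holds at a tuple if and only if $\theta^\gamma$ holds at its second coordinates, where $\gamma$ is given by the first coordinates.

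*Introducing sorts.* Prune $\varphi^\circ,\psi^\circ$ to obtain $\varphi',\psi'$. Give the $\mathsf u$-columns sort $\mathsf u$ and all other columns sort $\mathsf e$.

In the pruned pair, no existential variable occurs in a $\mathsf u$-column, and no universal variable occurs in an $\mathsf e$-column. As no column is contested, every universal variable occurs only in columns of sort $\mathsf u$, and every existential variable only in columns of sort $\mathsf e$. After splitting each free variable into one copy of each sort, $\varphi'$ and $\psi'$ are therefore QS formulas.

They have a two-sorted countermodel, namely the one above with its domain used for both sorts. By Theorem 3.2 they have one of size $\exp_{n+4}(\ell^{O(1)})$, with domains $U$ and $E$. Make it one-sorted on $U\times E$, by letting each column read the coordinate of its own sort and pairing the two values of each free variable. This is a countermodel for $\varphi',\psi'$.

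Lemma 4.1 and the first step turn it into a countermodel for $\varphi,\psi$ within the stated bound. This gives the coincidence with finite containment and membership of Tower.

Hardness follows from Theorem 3.8. Forgetting the sorts of two QS sentences leaves no contested column, and it preserves the existence of a countermodel by the two conversions just used. ∎

### 4.2. Classification

A *mode* of arity $k$ assigns to each of $k$ columns two non-empty sets $L,R\subseteq\{\forall,\exists\}$. These are the kinds of variable allowed in that column in the left and in the right sentence. Let $\mathcal M$ be a finite set of modes. An instance of $\mathrm{Cont}(\mathcal M)$ is a pair of positive sentences, together with a mode from $\mathcal M$ for each relation symbol, such that the sentences obey these modes.

We name three of the four pairs of quantifiers:
$$\mathsf u=(\forall,\forall),\qquad\mathsf e=(\exists,\exists),\qquad\mathsf c=(\forall,\exists).$$
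The *letters* of a column are those of $\mathsf u,\mathsf e,\mathsf c$ that lie in $L\times R$. A *word* of $\mathcal M$ is obtained by taking a mode in $\mathcal M$ and choosing one letter for each of its columns.

**Theorem 4.3.** Suppose that one of the following holds.

(A) No word of $\mathcal M$ of length at least $2$ contains $\mathsf c$.

(B) No word of $\mathcal M$ contains two different letters.

Then containment is decidable on $\mathrm{Cont}(\mathcal M)$ and coincides with finite containment. If neither holds, then both containment and finite containment are undecidable on $\mathrm{Cont}(\mathcal M)$.

For (B) we use the following theorem of [13]. If no atom of a prenex relational sentence contains both a universal and an existential variable, then the sentence has a finite model whenever it has a model.

For the negative part we need two lemmas. A pair of sentences *uses* a binary relation *as $ab$*, for letters $a$ and $b$, if the kinds of variable in its first column are given by $a$ and those in its second column by $b$.

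**Lemma 4.4.** Suppose that a word of $\mathcal M$ has letters $a$ and $b$ at two different positions. Then any binary relation used as $ab$ can be replaced by a relation with a mode in $\mathcal M$, without affecting containment or finite containment.

*Proof.* Replace the relation $R$ by a symbol $\hat R$ of the mode that gives this word, putting the two arguments at the two positions. Fill the other columns with new variables, quantified directly in front of the atom as follows.

- On the left, quantify the columns with letter $\mathsf e$ existentially, and then the others universally.
- On the right, quantify the columns with letter $\mathsf u$ universally, and then the others existentially.

This obeys the mode. The left replacement $R_l$ implies the right replacement $R_r$, since domains are non-empty. If $\varphi\models\psi$, then $\varphi[R_l]\models\psi[R_l]$, and $\psi[R_l]\models\psi[R_r]$ by positivity. Conversely, a countermodel for $\varphi,\psi$ gives one for the new pair, with $\hat R$ ignoring the extra columns. Both arguments apply equally to finite structures. ∎

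**Lemma 4.5.** Containment and finite containment of positive sentences over binary relations are undecidable in each of these cases.

1. All relations are used as $\mathsf{ce}$.
2. All relations are used as $\mathsf{cu}$.
3. Each relation is used as $\mathsf{cc}$ or as $\mathsf{ue}$.

*Proof.* Consider equality-free sentences $\Theta=\forall v\exists v'\forall v''\,\eta$, where $\eta$ is quantifier-free and has only binary relations $G$. Both satisfiability and finite satisfiability are undecidable for this class [2, Chapter 3].

Put $\eta$ in negation normal form. Obtain $\eta^*$ by replacing the literals $G$ and $\neg G$ by $\neg G^-$ and $\neg G^+$. The negation normal form of $\neg\eta^*$ is positive. If each pair of elements of some set lies in $G^+\cup G^-$, then on that set $\eta^*$ implies $\eta$, with $G$ read as $G^+$.

*Case 1.* Let
$$\varphi=\forall x\exists y\Big(S(x,y)\wedge\forall x'\bigwedge_G\big(G^+(x',y)\vee G^-(x',y)\big)\Big),\qquad\psi=\exists v\exists v'\exists v''\big(S(v,v')\wedge\neg\eta^*\big).$$
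A model of $\Theta$ gives a countermodel on the same domain. Take $G^+=G$, take $G^-$ to be its complement, and let $S$ be the graph of a Skolem function.

Conversely, in a countermodel let $Y$ be the set of those $y$ that satisfy the second conjunct in $\varphi$. It is non-empty, and each $v\in Y$ has an $S$-successor $v'\in Y$. Since $\psi$ fails, $\eta^*$ holds for this $v,v'$ and all $v''$. So $Y$ carries a model of $\Theta$.

*Case 2.* Let $\theta^\partial$ arise from $\theta$ by exchanging $\wedge$ with $\vee$, $\forall$ with $\exists$, and $\top$ with $\bot$. Complementing all relations turns the countermodels for $\varphi,\psi$ into those for $\psi^\partial,\varphi^\partial$. This passage fixes the letter $\mathsf c$ and exchanges $\mathsf u$ with $\mathsf e$. So Case 2 follows from Case 1.

*Case 3.* Let
$$\varphi=\forall x\exists y\,M(x,y)\ \wedge\ \forall z\forall z'\bigwedge_G\big(G^+(z,z')\vee G^-(z,z')\big),\qquad\psi=\exists v\forall x\exists v'\big(M(x,v')\wedge\exists v''\neg\eta^*\big).$$
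Here $M$ is used as $\mathsf{ue}$ and the $G^\pm$ as $\mathsf{cc}$. A model of $\Theta$ gives a countermodel with $M$ the identity and $G^\pm$ as before.

In a countermodel, each $v$ has an $x$ such that every $M$-successor $v'$ of $x$ satisfies $\forall v''\eta^*$. By $\varphi$ there is such a successor. So $\Theta$ holds.

All these conversions preserve finiteness. ∎

*Proof (of Theorem 4.3).* Suppose that (A) or (B) holds. By Lemma 4.1 we may pass to the pruned pair. A column without letters has $L=\{\exists\}$ and $R=\{\forall\}$, so pruning removes every atom of its relation. We may therefore assume that every column has a letter.

Under (A), no relation of arity at least $2$ then has a contested column, and Theorem 4.2 applies.

Under (B), all columns of a given non-unary relation have one and the same letter, and no other. There are three possibilities.

- The letter is $\mathsf u$. Then $R=\{\forall\}$, so all its columns are $\mathsf u$-columns. After pruning, its atoms contain only universal variables.
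- The letter is $\mathsf e$. Then $L=\{\exists\}$, so all its columns are $\mathsf e$-columns. After pruning, its atoms contain only existential variables.
- The letter is $\mathsf c$. Then $L=\{\forall\}$ and $R=\{\exists\}$.

In every case, and trivially for unary relations, each atom contains variables of one kind only. The same is true of a prenex form of $\varphi'\wedge\neg\psi'$. By [13], there is a finite countermodel whenever there is a countermodel. Decidability follows, since valid containments and finite countermodels can both be enumerated.

Now suppose that (A) and (B) both fail. There is a word $w$ of length at least $2$ containing $\mathsf c$, and a word $w'$ containing two different letters. If either word contains $\mathsf c$ together with another letter, then Lemma 4.4 and Case 1 or 2 of Lemma 4.5 apply. Otherwise $w$ contains $\mathsf c$ twice, and $w'$ contains both $\mathsf u$ and $\mathsf e$. Then Lemma 4.4 and Case 3 apply. ∎

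## 5. Final Remarks

**Bounded rank.** When the rank of the right query is fixed, Theorem 4.2 gives an elementary algorithm, however many quantifiers the left query has. We have not determined the exact complexity for each rank. Nor do we know whether the height of the tower can be bounded by the number of quantifier alternations instead.

**Fixed signatures.** Theorem 4.3 allows any number of relations of each mode. A classification that also bounds the number of relations would be closer to the prefix-vocabulary classification of [2]. It would need finer reductions than those of Lemma 4.5.

**Disjunction and contested columns.** Containment is decidable with arbitrary columns when the left query has no disjunction [6]. It is decidable with arbitrary disjunction when no column is contested. It would be interesting to find a natural decidable class that includes both.

## References

[1] A. Blass. Questions and answers – a category arising in linear logic, complexity theory, and set theory. In *Advances in Linear Logic*, Cambridge University Press, 1995.

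[2] E. Börger, E. Grädel and Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.

[3] S. Bova and F. Mogavero. Herbrand property, finite quasi-Herbrand models, and a Chandra-Merlin theorem for quantified conjunctive queries. In *LICS*, 2017.

[4] A. K. Chandra and P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. In *STOC*, 1977.

[5] H. Chen. The selfish models property: bounding the complexity of query containment and entailment problems. In *PODS*, 2019. arXiv:2612.02237.

[6] H. Chen, F. Madelaine and B. Martin. Quantified constraints and containment problems. *Logical Methods in Computer Science* 11(3:9), 2015.

[7] H. Chen and D. Marx. Block-sorted quantified conjunctive queries. In *ICALP*, 2013.

[8] V. de Paiva. The Dialectica categories. In *Categories in Computer Science and Logic*, Contemporary Mathematics 92, 1989.

[9] S. Feferman and R. L. Vaught. The first order properties of products of algebraic systems. *Fundamenta Mathematicae* 47, 1959.

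[10] M. Frick and M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Annals of Pure and Applied Logic* 130, 2004.

[11] Y. Sagiv and M. Yannakakis. Equivalences among relational expressions with the union and difference operators. *Journal of the ACM* 27(4), 1980.

[12] S. Schmitz. Complexity hierarchies beyond elementary. *ACM Transactions on Computation Theory* 8(1), 2016.

[13] T. Sturm, M. Voigt and C. Weidenbach. Deciding first-order satisfiability when universal and existential variables are separated. In *LICS*, 2016.

[14] M. Voigt. A fine-grained hierarchy of hard problems in the separated fragment. In *LICS*, 2017.
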